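\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\var}{var}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
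\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\newword}[1]{{\bfseries\itshape #1}}

\title{Sign variation and the existence of flag amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barkley, Karp, and Xie (2026) defined flag amplituhedra by showing that restriction to a totally negative parabolic subgroup $P$ is well-defined on every totally nonnegative flag variety. We replace total negativity by a necessary and sufficient condition on $P$, for every pair of partial flag varieties of a symplectic or orthogonal group. The main tool is a sign variation statistic on isotropic vectors, for which we prove an analogue of the Gantmakher--Krein theorem. For an arbitrary simple group we find the homotopy type of the space of allowed $P$, and we classify the cases in which total negativity is necessary.
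\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\noindent The amplituhedron of Arkani-Hamed and Trnka \cite{AT14} is the image of the totally nonnegative Grassmannian $\Gr_{k,n}^{\ge0}$ under the rational map induced by a matrix $Z$ with positive maximal minors. Barkley, Karp, and Xie \cite{BKX} extended this construction to any split reductive group $G$. A parabolic subgroup $P\in\cP^J$ with Levi factor $L$ gives a \newword{$P$-restriction} map $\rho_P:\cQ^{J'}\dashrightarrow\cQ^{J\cap J'}(L)$ between partial flag varieties, whose domain consists of the parabolic subgroups transverse to $P$. Their main theorem \cite[Theorem 1.1]{BKX} says that this domain contains $\cQ^{J'}_{\ge0}$ if $P$ is totally negative. The image is then called a \newword{flag amplituhedron}.

In this paper we ask for the weakest hypothesis under which this theorem holds. Call a real parabolic subgroup $P$ \newword{admissible} for $\cQ^{J'}$ if $\rho_P$ is well-defined on $\cQ^{J'}_{\ge0}$, that is, if $P$ is transverse to every element of $\cQ^{J'}_{\ge0}$. Let $\cD_{J,J'}\subseteq\cP^J(\RR)$ be the set of admissible $P$, so that the theorem of \cite{BKX} reads
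\begin{equation}\label{eq:BKX}
\cP^J_{<0}\subseteq\cD_{J,J'}.
\end{equation}
To describe $\cD_{J,J'}$ for all $J$ and $J'$, it is enough to treat maximal parabolic subgroups (Lemma \ref{lem:maximal}).

For $G=\SL_n(\CC)$ the answer is due to Karp \cite[Theorem 4.2]{Kar17}. The map induced by $Z$ is well-defined on $\Gr_{k,n}^{\ge0}$ if and only if $\var(v)\ge k$ for all nonzero $v\in\ker(Z)$, where $\var(v)$ is the number of sign changes of $v$. Behind this lies the fact, going back to Gantmakher and Krein \cite{GK50}, that $v$ belongs to some element of $\Gr_{k,n}^{\ge0}$ exactly when $\var(v)<k$.

For the other classical groups, the signs of the coordinates of $v$ do not determine whether $v$ belongs to a totally nonnegative subspace (see Section \ref{sec:example_line}). We introduce a statistic $\var_G(v)$ which does. It is defined by a recursion which merges adjacent coordinates (Definition \ref{def:var}). If $p_1,\dots,p_n,q_1,\dots,q_n$ are the coordinates of $v$ in a hyperbolic basis, then $\var_G(v)$ depends only on the signs of the coordinates and on the relative order of the partial sums $p_1q_1+\dots+p_aq_a$. In type $D$ the maximal isotropic subspaces form two families, labeled by a sign $\epsilon$, and there are two statistics $\var_G^\epsilon$. The sign may be ignored whenever these families are not involved. Our main result is the following:

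\begin{theorem}\label{thm:classical}
Let $G$ be $\Sp_{2n}(\CC)$, $\SO_{2n+1}(\CC)$, or $\SO_{2n}(\CC)$, where $n\ge2$, and let $N$ be the dimension of its defining representation. Let $P$ be the stabilizer of a real isotropic subspace $X$ of dimension $i$. Let $\cQ$ be the variety of isotropic subspaces of dimension $j$ (and of sign $\epsilon$, if $j=n$ in type $D$). By the \newword{odd case} we mean that $G=\SO_{2n}(\CC)$, $i=j=n$, and $\dim(X\cap Y)$ is odd for $Y\in\cQ$. Then $P$-restriction is well-defined on $\cQ_{\ge0}$ if and only if the following holds:
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item for $i\le j$, outside the odd case: $\var_G^\epsilon(v)\ge N-j$ for all nonzero $v\in X$;
\item for $i>j$: $\var_G(v)\ge j$ for all nonzero isotropic $v\in X^\perp$;
\item in the odd case: $\dim(X\cap Y)=1$ for all $Y\in\cQ$ which lie in the family $\cT_n$ of Definition \ref{def:T}.
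\end{enumerate}
\end{theorem}

The odd case arises only from the pair of distinct spin nodes of $D_n$. Our criterion there is less explicit than in the other cases. It replaces $\cQ_{\ge0}$, which has dimension $\binom n2$, by a test family of dimension at most $2n-3$.

Together with Karp's theorem, Theorem \ref{thm:classical} determines $\cD_{J,J'}$ for every classical group and all $J,J'$. We do not have such a criterion for the five exceptional groups. However, the next result holds in all types, and shows that \eqref{eq:BKX} is rarely an equality.

\begin{theorem}\label{thm:general}
Let $G$ be a split reductive group with simple roots indexed by $I$, and let $J,J'\subseteq I$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item The set $\cD_{J,J'}$ is open, and is homotopy equivalent to the real flag variety of type $J\cap J'$ of the Levi subgroup $L_{J'}$. In particular, it is connected.
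\item Suppose that $G$ is simple and $J\ne I$. Then $\cD_{J,J'}=\cP^J_{<0}$ if and only if $J'\subseteq J$ and one of the following holds: $J=\emptyset$; or $G$ has type $A$ and $I\setminus J$ is an interval.
\end{enumerate}
\end{theorem}

Apart from \cite{Kar17}, the closest earlier work is that of Barkley and Karp \cite{BK}. They study transversality between a totally nonpositive and a totally nonnegative Borel subgroup, and they ask when the Grassmann polytopes of Lam \cite{Lam16} are well-defined. Theorem \ref{thm:classical} makes no positivity assumption on $P$. Lusztig's positivity was compared with positivity of Pl\"ucker coordinates in \cite{BK23} for type $A$, and in \cite{BBEG} for types $B$ and $C$. We use \cite{BK} and \cite{BK23} in the proof of Theorem \ref{thm:general}.

\subsection*{Outline}
In Section \ref{sec:admissible} we recall some background and prove Theorem \ref{thm:general}. In Section \ref{sec:variation} we define $\var_G$ and show that it detects which vectors lie in totally nonnegative subspaces (Theorem \ref{thm:GK}). In Section \ref{sec:classical} we prove Theorem \ref{thm:classical}. Section \ref{sec:problems} lists open problems, and Section \ref{sec:examples} works out two examples.

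\section{Admissible parabolic subgroups}\label{sec:admissible}

\subsection{Background}\label{sec:background}
We follow the notation of \cite[Section 2]{BKX}. Fix a pinning $(T,B^\pm,x_i,y_i)$ of $G$, with Weyl group $W$ and $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. The varieties $\cP^J$ and $\cQ^J$ consist of the conjugates of the standard parabolic subgroups $P_J^+$ and $P_J^-$, and $L_J=P_J^+\cap P_J^-$. Let $W^J$ be the set of minimal representatives of $W/W_J$, and let $w^J=w_0w_{0,J}$ be its maximum.

The monoid $G_{\ge0}$ is generated by $T_{>0}$ and the elements $x_i(t),y_i(t)$ with $t\ge0$. It preserves the compact sets $\cP^J_{\ge0}$ and $\cQ^J_{\ge0}$, and it is the closure of the open subset $G_{>0}$ of $G(\RR)$ \cite{Lus94,Lus98}. Totally negative and totally nonpositive parts are defined by replacing $t$ with $-t$.

Two parabolic subgroups are \newword{transverse} if they contain opposed Borel subgroups. Equivalently, every root of a common maximal torus is a root of one of them \cite[Proposition 2.6]{BKX}. We will use that $P_J^\pm$ is transverse to every Borel subgroup of $P_J^\mp$.

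\begin{lemma}\label{lem:maximal}
We have $P\in\cD_{J,J'}$ if and only if every maximal parabolic subgroup containing $P$ is admissible for $\cQ^{I\setminus\{j\}}$, for all $j\notin J'$. If $J'\subseteq J$, then $\cD_{J,J'}=\cD_{J,J}$.
\end{lemma}

\begin{proof}
The projections between totally nonnegative flag varieties are surjective. The first claim follows because transversality can be tested on pairs of maximal parabolic subgroups \cite[Lemma 2.7]{BKX}. The second follows from the observation preceding the lemma.
\end{proof}

The set $\cP^\emptyset_{\ge0}$ is the disjoint union of the cells $R_{v,w}^{>0}\subseteq(B^-\dot v\cdot B^+)\cap(B^+\dot w\cdot B^+)$ for $v\le w$. Write $R_{v,w}^{<0}$ for the totally nonpositive cell in the same Richardson variety. We need three facts about these cells.
\begin{enumerate}[label=(F\arabic*), leftmargin=36pt, itemsep=3pt]
\item\label{F1} \cite[Theorem 11.3]{MR04}. Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$. Given a subword, let $v_{(r)}$ be the product of its letters in the first $r$ positions. Each $v\le w$ has a unique subword such that $v_{(r-1)}s_{i_r}>v_{(r-1)}$ for all $r$. Put $g_r=\dot s_{i_r}$ if position $r$ is in the subword, and $g_r=y_{i_r}(t_r)$ with $t_r>0$ otherwise. We call $g_1\cdots g_m$ a \newword{Marsh--Rietsch product} for $(v,w)$. Then $g\mapsto g\cdot B^+$ is a bijection from these products onto $R_{v,w}^{>0}$.
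\item\label{F2} \cite{Rie98}. The cells $R_{v,w}^{>0}$ with $w\in W^J$ project injectively to $\cP^J$, and their images partition $\cP^J_{\ge0}$. The image of $R^{>0}_{e,w^J}$ is $\cP^J_{>0}$, which is open in $\cP^J(\RR)$.
\item\label{F3} \cite[Theorem 1.7(i)]{BK}. Let $\chi$ be the automorphism of $G$ which inverts $T$ and exchanges $x_i(t)$ with $y_i(t)$. It takes $\cP^J_{\ge0}$ to $\cQ^J_{\ge0}$, and $R^{>0}_{v,w}$ to $R^{>0}_{ww_0,vw_0}$. If $[v,w]\cap[v',w']\ne\emptyset$, then every element of $R_{v,w}^{<0}$ is opposed to every element of $\chi(R_{v',w'}^{>0})$.
\end{enumerate}

\subsection{The homotopy type}
The following contraction argument is in the spirit of \cite{Lus98,GKL19}.

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
The set $\cD=\cD_{J,J'}$ is open because $\cQ^{J'}_{\ge0}$ is compact, and it is preserved by $(G_{\ge0})^{-1}$. It is contained in the set $\cO$ of real points of $P_{J'}^-\cdot P_J^+$, since its elements are transverse to $P_{J'}^-$. Let $\cC$ be the set of real points of $L_{J'}\cdot P_J^+$, which is the flag variety in the statement. Choose a cocharacter $\lambda$ such that $\spn{\alpha_i,\lambda}$ is zero for $i\in J'$ and positive for $i\notin J'$. As $s\to\infty$, the action of $\lambda(s)$ gives a deformation retraction of $\cO$ onto $\cC$.

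Fix $h\in U^-_{<0}$. By \eqref{eq:BKX}, the subgroup $h\cdot P_{J'}^+$ is opposite to every element of $\cQ^{J'}_{\ge0}$. Each element of $h\cdot\cC$ contains a Borel subgroup of $h\cdot P_{J'}^+$. Hence
\begin{equation}\label{eq:hC}
h\cdot\cC\subseteq\cD.
\end{equation}
So for large $s$, the element $h\lambda(s)$ moves any given compact subset of $\cO$ into $\cD$. It is joined to the identity by a path in $U^-_{\le0}T_{>0}$, whose elements preserve both $\cO$ and $\cD$. Thus $\cD\hookrightarrow\cO$ is a weak homotopy equivalence of manifolds, and hence a homotopy equivalence.
\end{proof}

\subsection{When total negativity is necessary}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
If $j\in J'\setminus J$, then $h\dot s_j\cdot P_J^+$ is admissible by \eqref{eq:hC}. It does not lie in $U^-\cdot P_J^+$, so it is not totally negative. By Lemma \ref{lem:maximal}, we may therefore assume that $J'=J$.

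Suppose that $J=\emptyset$. An element of $R^{<0}_{v,w}$ is opposed to both $B^-$ and $B^+$ only if $(v,w)=(e,w_0)$. So $\cP^\emptyset_{<0}$ is open and closed in the connected set $\cD_{\emptyset,\emptyset}$, and the two are equal. In type $A$, an admissible flag is transverse to all coordinate flags, so its Pl\"ucker coordinates are nonzero. By connectedness, they have the same signs as on $\cP^J_{<0}$. If $I\setminus J$ is an interval, these signs characterize $\cP^J_{<0}$ by \cite[Theorem 1.1]{BK23}.

Conversely, suppose that $J\ne\emptyset$ and $\cD_{J,J}=\cP^J_{<0}$. Let $K$ be a connected component of $J$. Take $b\in K$ adjacent to a node outside $J$, and define $a\in K$ by $w_{0,J}s_a=s_bw_{0,J}$. We claim that
\begin{equation}\label{eq:u}
s_a\not\le u\quad\text{and}\quad us_a\not\le w^J\qquad\text{for some }u\in W^J.
\end{equation}
Suppose not. Taking $u=e$ gives $s_a\le w^J$. By \ref{F2}, any $P'\in\cQ^J_{\ge0}$ contains an element of some $\chi(R^{>0}_{v,u})$ with $u\in W^J$. If $s_a\le u$, then $u\in[s_a,w^J]$. Otherwise $us_a\in[s_a,w^J]$, and appending $y_a(1)$ to a Marsh--Rietsch product shows that $P'$ also contains an element of $\chi(R^{>0}_{v,us_a})$. By \ref{F3}, the image of $R^{<0}_{s_a,w^J}$ in $\cP^J$ consists of admissible subgroups. This image is disjoint from $\cP^J_{<0}$, a contradiction.

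Take $u$ as in \eqref{eq:u}, and put $y=w_0uw_{0,J}\in W^J$. Multiplying $us_a\not\le w^J$ by $w_0$ gives $w_{0,J}\not\le y(s_bw_{0,J})$. The last product is length-additive, so $s_b\not\le y$ by the subword property.

Let $\beta=\sum_im_i\alpha_i^\vee$ be a positive coroot with all $m_i>0$, and let $\omega_a$ be the fundamental weight. Both $y\beta$ and $w_{0,J}\beta$ are positive, and $u\omega_a=\omega_a$. Hence
\[
0\le\spn{\omega_a,w_{0,J}\beta}=\spn{\omega_a,u^{-1}w_0y\beta}=\spn{\omega_a,w_0y\beta}\le0.
\]
Writing $c_i=\spn{\omega_a,w_{0,J}\alpha_i^\vee}\ge0$ for $i\notin J$, we obtain
\begin{equation}\label{eq:coroot}
m_b=\sum_{i\notin J}c_im_i.
\end{equation}
If $i\notin J$ is adjacent to $K$, then $c_i>0$. Indeed, the support of the positive coroot $w_{0,J}\alpha_i^\vee$ contains $i$, and this coroot pairs nonnegatively with the simple roots in $K$, so its support contains $K$.

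Apply \eqref{eq:coroot} to $\beta_0=\sum_{i\in I}\alpha_i^\vee$. We see that $K$ has exactly one neighbor $i$, and that \eqref{eq:coroot} reads $m_b=m_i$. The highest coroot is reached from $\beta_0$ through coroots by adding one simple coroot at a time, so it has $m_b=m_i=1$. Only in type $A$ does the highest coroot have two adjacent coefficients equal to $1$. Finally, since every component of $J$ has just one neighbor, $I\setminus J$ is an interval.
\end{proof}

\section{Sign variation in types \texorpdfstring{$B$, $C$, and $D$}{B, C, and D}}\label{sec:variation}

\subsection{Setup}
Let $n\ge1$. Let $V$ be the real vector space with basis $e_1,\dots,e_n,f_1,\dots,f_n$, together with $e_0$ in type $B$, and put $N=\dim V$. We write $v=\sum_a(p_ae_a+q_af_a)+ze_0$ as
\[
v=(v_1,\dots,v_n;z),\qquad v_a=(p_a,q_a),
\]
omitting $z$ in types $C$ and $D$. We call $v_a$ the $a$th \newword{site} of $v$, and $p_aq_a$ its \newword{product}. Set $\sigma_a=p_1q_1+\dots+p_aq_a$ for $0\le a\le n$.

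The group $G$ preserves the form with $(e_a,f_a)=1$, $(e_0,e_0)=-2$, and no other nonzero pairings up to order. It is alternating in type $C$ and symmetric otherwise. So $v$ is isotropic when $\sigma_n=z^2$ in type $B$, always in type $C$, and when $\sigma_n=0$ in type $D$.

Let $\theta$ be the involution $(p_a,q_a)\mapsto(-1)^{n-a}(q_a,p_a)$, $z\mapsto z$. In type $D$, let $\iota$ exchange $p_n$ and $q_n$; in types $B$ and $C$, let $\iota$ be the identity. We use the pinning in which $x_a(t)=\theta y_a(t)\theta$, and $y_a(t)$ changes coordinates as follows:
\[
\begin{array}{lll}
a<n: & p_{a+1}\mapsto p_{a+1}+tp_a, & q_a\mapsto q_a-tq_{a+1};\\[2pt]
a=n,\text{ type }B: & q_n\mapsto q_n+2tz+t^2p_n,\quad & z\mapsto z+tp_n;\\[2pt]
a=n,\text{ type }C: & q_n\mapsto q_n+tp_n; & \\[2pt]
a=n,\text{ type }D:\quad & q_n\mapsto q_n+tp_{n-1}, & q_{n-1}\mapsto q_{n-1}-tp_n.
\end{array}
\]
Thus for $a<n$, the element $x_a(t)$ acts by $p_a\mapsto p_a+tp_{a+1}$ and $q_{a+1}\mapsto q_{a+1}-tq_a$. In type $D$ we have $y_n(t)=\iota y_{n-1}(t)\iota$, and in type $D_1$ there are no generators.

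The group $T_{>0}$ rescales the sites independently, by $(p,q)\mapsto(rp,q/r)$ with $r>0$. We write $v\sim u$ if $u\in\pm T_{>0}v$. Two sites with the same product differ by such a rescaling as soon as their first coordinates, or their second coordinates, are nonzero and of the same sign.

We identify a real Borel subgroup with a \newword{flag} $F_1\subset\dots\subset F_N=V$, where $F_{N-k}=F_k^\perp$. The standard flag is given by the ordered basis $e_1,\dots,e_n,(e_0),f_n,\dots,f_1$. In type $D$, a maximal isotropic subspace $Y$ has the \newword{sign} $(-1)^{\dim(Y\cap\spn{f_1,\dots,f_n})}$, and a flag includes one such subspace $F_n^\epsilon$ of each sign $\epsilon$. In all other cases we put $F_k^\pm=F_k$. Both $\theta$ and $\iota$ preserve the set of totally nonnegative flags. In type $D$, the map $\iota$ reverses signs and $\theta$ multiplies them by $(-1)^n$.

Our goal is to describe, for $1\le k\le N$, the set
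\[
S_k^\epsilon\coloneqq\{v\in V\text{ isotropic}\mid v\in F_k^\epsilon\text{ for some totally nonnegative flag }F\}.
\]
It is closed, and it is preserved by $G_{\ge0}$ and by real scalars. Outside type $D_1$, the group $G$ is transitive on nonzero isotropic vectors. Acting by elements of $G_{>0}$ near the identity then shows that \emph{generic vectors are dense in $S_k^\epsilon$}. That is, the vectors of $S_k^\epsilon$ outside any given proper subvariety of the isotropic cone are dense in $S_k^\epsilon$.

\subsection{Totally nonnegative lines}
In type $D_1$ we have $S_1^+=\RR e_1$ and $S_1^-=\RR f_1$. In the other types, $S_1$ is given by the following inequalities.

\begin{lemma}\label{lem:cone}
Put $\tilde q_a=(-1)^{n-a}q_a$ and $\tilde\sigma_a=(-1)^{n-a}\sigma_a$. Let $C$ be the set of isotropic vectors for which $z$ and all $p_a,\tilde q_a,\tilde\sigma_a$ are nonnegative. Outside type $D_1$, we have $S_1=C\cup(-C)$.
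\end{lemma}

\begin{proof}
On $C$, the generators $x_a(t)$ and $y_a(t)$ with $t\ge0$ can only increase the coordinates $p,\tilde q,z$. Each changes just one partial sum $\tilde\sigma_b=p_b\tilde q_b-\tilde\sigma_{b-1}$, which therefore also increases. So the closed set $C$ is preserved by $G_{\ge0}$. It contains $e_1$, so $S_1\subseteq C\cup(-C)$.

Conversely, let $0\ne v\in C$. After applying generators with small parameters, we may assume that all the inequalities are strict, except that $\sigma_n=0$ in type $D$. For $a=1,\dots,n-1$ in turn, apply $y_a(-\tilde q_a/\tilde q_{a+1})$. This makes $q_a=0$ and $p_{a+1}=\tilde\sigma_{a+1}/\tilde q_{a+1}$. Then apply $y_n(-t)$, for the value $t>0$ which makes $q_n$ and $z$ vanish. We are left with $\sum p_ae_a$, where $p_1,\dots,p_{n-1}>0$ and $p_n\ge0$. This is a multiple of $y_{n-1}(t_{n-1})\cdots y_1(t_1)e_1$ for some $t_a\ge0$. Hence $v\in S_1$.
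\end{proof}

\subsection{Contractions}
Let $V'$ be the space of the same type as $V$ with $n-1$ sites. We mark all objects attached to $V'$ with a prime.

\begin{definition}
Let $n\ge2$, $a\in[n]$, and $t\ge0$, and let $v\in V$ be isotropic. The \newword{contractions} of $v$ are the following isotropic vectors of $V'$:
\begin{align*}
c^+_{a,t}(v)&\coloneqq(-u_1,\dots,-u_{a-1},u_{a+1},\dots,u_n;z(u)) &&\text{if $u=y_a(-t)v$ has $q_a(u)=0$},\\
c^-_{a,t}(v)&\coloneqq(u_1,\dots,u_{a-1},u_{a+1},\dots,u_n;z(u)) &&\text{if $u=x_a(-t)v$ has $p_a(u)=0$}.
\end{align*}
When $n=1$ there are no contractions.
\end{definition}

For $a<n$, a contraction merges the sites $a$ and $a+1$ into one site, whose product is $p_aq_a+p_{a+1}q_{a+1}$. Explicitly:
\begin{itemize}[itemsep=2pt]
\item $c^+_{a,t}$ requires $q_a=-tq_{a+1}$, has merged site $(p_{a+1}-tp_a,\,q_{a+1})$, and negates the earlier sites;
\item $c^-_{a,t}$ requires $p_a=tp_{a+1}$, and has merged site $(p_{a+1},\,q_{a+1}+tq_a)$.
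\end{itemize}

Let $\Gamma$ be the set of lines $\spn{y_a(t)e_a}$ and $\spn{x_a(t)f_a}$, for $a\in[n]$ and $t\ge0$. It is a compact union of arcs joining coordinate lines, and it is preserved by $\theta$ and $\iota$. In types $B$ and $C$ the two arcs with $a=n$ coincide. In type $D$, the map $\iota$ exchanges the arcs with $a=n$ and those with $a=n-1$. A contraction of $v$ is zero only if $v$ lies on a line of $\Gamma$, in which case $v\in S_1$.

\begin{definition}\label{def:var}
The \newword{sign variation} of a nonzero isotropic vector $v$ is
\[
\var_G^\epsilon(v)\coloneqq
\begin{cases}
0 & \text{if }v\in S_1^\epsilon\text{ (see Lemma \ref{lem:cone})},\\
N-1 & \text{if $v\notin S_1^\epsilon$ and $v$ has no contraction},\\
1+\min\var_{G'}^{\delta\epsilon}\big(c^\delta_{a,t}(v)\big) & \text{otherwise},
\end{cases}
\]
where the minimum is over all contractions of $v$.
\end{definition}

\begin{remark}
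This is a finite recursion on two pieces of data: the signs of the coordinates of $v$, and the relative order of $\sigma_0,\dots,\sigma_n$. Indeed, a contraction deletes one partial sum from the list. The data determine which contractions exist, and which sign patterns they can have. (For $a=n$ in type $B$, note that the relevant discriminant is $z^2-p_nq_n=\sigma_{n-1}$.)
\end{remark}

\begin{theorem}\label{thm:GK}
Let $v$ be a nonzero isotropic vector, and let $1\le k\le N$. Then $v\in F_k^\epsilon$ for some totally nonnegative flag $F$ if and only if $\var_G^\epsilon(v)<k$.
\end{theorem}

We first interpret contractions geometrically. Let $n\ge2$, and regard $V'$ as the subspace of $V$ on which the first site vanishes. Let $\cF'$ be the set of flags with $F_k^\epsilon=\spn{e_1}\oplus F'^{\,\epsilon}_{k-1}$ for $k<N$, where $F'$ is a totally nonnegative flag of $V'$. Put $w_a=s_{a-1}\cdots s_1$ for $a\in[n]$. Then
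\[
\dot w_a^{-1}u=(u_a,-u_1,\dots,-u_{a-1},u_{a+1},\dots,u_n;z).
\]
So $c^+_{a,t}(v)$ is defined exactly when $(y_a(t)\dot w_a)^{-1}v$ lies in $e_1^\perp=\spn{e_1}\oplus V'$, and it is the component of this vector in $V'$.

For $a<n$ and $t>0$, the identity $y_a(t)=x_a(1/t)\dot s_a\alpha_a^\vee(t)x_a(1/t)$ gives
\begin{equation}\label{eq:switch}
y_a(t)\dot w_a=x_a(1/t)\dot w_{a+1}\,d\,g,
\end{equation}
where $d\in T_{>0}$, and $g$ preserves every subspace between $\spn{e_1}$ and $e_1^\perp$. If $t=1$, then $d=1$.

\begin{lemma}\label{lem:lift}
The totally nonnegative flags with $F_1=\spn{y_a(t)e_a}$ are exactly those in $y_a(t)\dot w_a\cF'$. Consequently, for $2\le k\le N-1$ and isotropic $v$:
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item $v\in F_k^\epsilon$ for a totally nonnegative $F$ with $F_1=\spn{y_a(t)e_a}$ if and only if $c^+_{a,t}(v)$ is defined and lies in $S'^{\,\epsilon}_{k-1}$;
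\item $v\in F_k^\epsilon$ for a totally nonnegative $F$ with $F_1=\spn{x_a(t)f_a}$ if and only if $c^-_{a,t}(v)$ is defined and lies in $S'^{\,-\epsilon}_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_K$ be the stabilizer of $\spn{e_1}$ in $W$, which is the Weyl group of $G'$. For each element of $W$, use a reduced word consisting of a fixed word for an element of $W^K$ followed by a word in $W_K$. By \ref{F1}, a totally nonnegative flag $F$ is the image of the standard flag under a product $gg'$. Here $g$ is a Marsh--Rietsch product for some $(v,w)$ with $w\in W^K$, and $g'$ is a Marsh--Rietsch product in $G'$. So $F\in g\cF'$, and $g$ is determined by $F_1$ because of \ref{F2}.

Now $y_a(t)\dot w_a$ is a Marsh--Rietsch product for $(w_a,s_aw_a)$ if $t>0$, and for $(w_a,w_a)$ if $t=0$. Both $w_a$ and $s_aw_a$ lie in $W^K$, which gives one inclusion. For the other, $\dot w_ag'$ is a Marsh--Rietsch product for every $g'$ as above, since $w_a\in W^K$.

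This proves the first statement and (i). Part (ii) follows because $c^-_{a,t}=\theta'c^+_{a,t}\theta$.
\end{proof}

\subsection{Moving a flag to an arc}
Let $\nu_a$ be the map which negates the first $a$ sites. In type $B$, put $q_{n+1}\coloneqq-z$. The key step is part (A) of the next result; part (B) is needed for the induction.

\begin{proposition}\label{prop:key}
Let $v\in S_k^\epsilon$.
\begin{enumerate}[label=(\Alph*), leftmargin=*, itemsep=2pt]
\item If $n\ge2$ and $2\le k\le N-1$, then $v\in F_k^\epsilon$ for a totally nonnegative flag $F$ with $F_1\in\Gamma$.
\item If $q_aq_{a+1}>0$, where $1\le a<n$, or $a=n$ in type $B$, then $\nu_av\in S_k^{-\epsilon}$.
\end{enumerate}
\end{proposition}

Part (B) is trivial for $k=N$, and it is vacuous for $k=1$ by Lemma \ref{lem:cone}. Since $S_2=S_1$ in type $B_1$, it holds for $n=1$. Now let $n\ge2$, and assume (B) for $V'$. We prove (A) and then (B) for $V$.

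\begin{proof}[Proof of (A)]
Let $\cG^\epsilon$ be the set of isotropic vectors satisfying the conclusion. It is closed, and it contains the isotropic vectors in the corresponding member of the standard flag. The images of these vectors under $U^-_{>0}$ are dense in $S_k^\epsilon$. So it suffices to show that $\cG^+$ and $\cG^-$ are preserved by each generator $g$ of the form $x_b(s)$ or $y_b(s)$, with $s>0$.

Let $F$ be totally nonnegative with $F_1\in\Gamma$. There is nothing to prove if $gF_1\in\Gamma$, which is always the case when $F_1$ is a coordinate line. Otherwise, up to $\theta$ and $\iota$, we have $F_1=\spn{y_a(t)e_a}$ with $t>0$ (and $a<n$ in type $D$), and $g$ is $x_{a-1}(s)$ or $y_{a+1}(s)$. By Lemma \ref{lem:lift} and \eqref{eq:switch}, after renaming the parameters we have $gF\in h(s,t)\cF'$ with $s,t>0$, where either
\begin{align}
h(s,t)&=x_{b-1}(s)y_b(t)\dot w_b &&(2\le b\le n,\text{ and }b<n\text{ in type }D),\text{ or}\label{eq:hI}\\
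h(s,t)&=y_n(s)y_{n-1}(t)\dot w_{n-1} &&(\text{type }D).\label{eq:hII}
\end{align}

So we must show that $v=h(s_0,t_0)(ce_1+v')$ lies in $\cG^\epsilon$ whenever $s_0,t_0>0$, $c\in\RR$, and $v'\in S'^{\,\epsilon}_{k-1}$. Since $\cG^\epsilon$ is closed and equal to its negative, we may assume that $c>0$ and that $v'$ is generic. In particular, all coordinates of $v'$ are nonzero. If $V'$ has type $D_1$, we only assume that $v'\ne0$.

Fix $v$, and let $Z$ be the curve of all $(s,t)\in\RR^2$ with $h(s,t)^{-1}v\in e_1^\perp$. For $(s,t)\in Z$, let $v'(s,t)$ be the component of $h(s,t)^{-1}v$ in $V'$. Call $(s,t)\in Z$ \emph{good} if $s,t\ge0$ and $v'(s,t)\in S'^{\,\epsilon}_{k-1}$. At a good point, $v\in F_k^\epsilon$ for a totally nonnegative flag with $F_1=\spn{h(s,t)e_1}$. This line is in $\Gamma$ if $st=0$. We therefore try to move from $(s_0,t_0)$ to a coordinate axis through good points.

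\smallskip
\emph{Case 1: \eqref{eq:hI} with $b<n$.} Here $c=p_b$, and $Z$ is the line $q_b+sq_{b-1}+tq_{b+1}=0$. Only the sites $b-1$ and $b$ of $v'(s,t)$ vary. They are
\[
(\xi_1,\eta_1)=(sc-p_{b-1},\,-q_{b-1})\quad\text{and}\quad(\xi_2,\eta_2)=(p_{b+1}-tc,\,q_{b+1}).
\]
Along $Z$, both $\eta$ and $\xi\cdot\eta=\xi_1\eta_1+\xi_2\eta_2$ are constant. We use the following rule for motions of $\xi$ which keep $\eta$ and $\xi\cdot\eta$ fixed:
\begin{itemize}
\item[($*$)] A vector of $S'^{\,\pm}_{k-1}$ stays in this set if one of $\xi_1,\xi_2$ remains positive while the other increases, or remains negative while the other decreases.
\end{itemize}
Indeed, suppose that $\xi$ moves to $\hat\xi$, with $\xi_2$ playing the first role. Then
\[
m=\begin{bmatrix}1&(\hat\xi_1-\xi_1)/\xi_2\\0&\hat\xi_2/\xi_2\end{bmatrix}
\]
is totally nonnegative, $m\xi=\hat\xi$, and $m^{\mathsf T}\eta=\eta$. So $m$ gives the required element of $G'_{\ge0}$. The other case is symmetric. By closedness, the coordinate of fixed sign may vanish at the end of the motion.

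If $q_{b-1}q_{b+1}>0$, then $\xi_1$ and $\xi_2$ increase or decrease together along $Z$, and both directions lead to an axis. By ($*$), one of the two directions consists of good points.

Now let $q_{b-1}q_{b+1}<0$. Decrease $s$ and $t$ along $Z$ until reaching a point $(s^*,t^*)$ on an axis, where $\xi=\xi^*$. On the way, $\xi_1$ decreases and $\xi_2$ increases. If $\xi_1^*\ge0$ or $\xi_2^*\le0$, then $(s^*,t^*)$ is good by ($*$). So suppose that $\xi_1^*<0<\xi_2^*$. We claim that
\begin{equation}\label{eq:hat}
\hat v\coloneqq\nu_{b-1}v'(s^*,t^*)\in S'^{\,-\epsilon}_{k-1}.
\end{equation}
By ($*$), we can move through good points until $\xi_1\le0\le\xi_2$. Since $\eta_1\eta_2>0$, part (B) for $V'$ shows that $\nu_{b-1}v'(s,t)\in S'^{\,-\epsilon}_{k-1}$ at this point. The relevant coordinates are now $-\xi_1$ and $\xi_2$. They are nonnegative, and they increase for the rest of the motion. Unless $V'$ has type $D_2$, genericity gives $\xi\cdot\eta\ne0$, so one of them is positive. Then ($*$) gives \eqref{eq:hat}.

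In type $D_2$, the set $S_2'^{\,-}$ is the closure of the union of the planes $\spn{e_1+re_2,\,f_2-rf_1}$ for $r>0$. It contains $\hat v$ but not $v'$. Hence either $(k-1,\epsilon)=(2,+)$ or $k-1\ge3$, and \eqref{eq:hat} again follows.

Finally, $\xi_1^*<0<\xi_2^*$ forces $p_{b-1},p_b,p_{b+1}>0$, and
\[
\hat v=(v_1,\dots,v_{b-2},\,(-\xi_1^*,q_{b-1}),\,(\xi_2^*,q_{b+1}),\,v_{b+2},\dots,v_n;z).
\]
Compare products and signs of first coordinates. If $t^*=0$, then $\hat v\sim c^-_{b-1,r}(v)$ with $r=p_{b-1}/p_b$. If $s^*=0$, then $\hat v\sim c^-_{b,r}(v)$ with $r=p_b/p_{b+1}$. So $v\in\cG^\epsilon$ by \eqref{eq:hat} and Lemma \ref{lem:lift}(ii).

\smallskip
\emph{Case 2: \eqref{eq:hI} with $b=n$.} Here $c=p_n$, and the last site of $v'(s,t)$ is $(\xi,\eta)=(sc-p_{n-1},-q_{n-1})$. Apply to $v'$ the last generator $x'_{n-1}(r)$ of $G'$, for $r\ge0$. It fixes $\eta$.

In type $C$, the curve $Z$ is $s\eta=q_n-tc$, and $x'_{n-1}(r)$ adds $r\eta$ to $\xi$. This moves $(s,t)$ along $Z$ with $t=t_0-r\eta^2/c^2$.

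In type $B$, the curve $Z$ is $s\eta=q_n-2tz+t^2c$. The $z$-coordinate of $v'(s,t)$ is $z-tc$, and $x'_{n-1}(r)$ adds $r\eta$ to it. Since $\xi$ is determined by isotropy, this moves $(s,t)$ along $Z$ with $t=t_0-r\eta/c$. If $\eta>0$, then $t\to-\infty$ as $r\to\infty$. If $\eta<0$, then $s\to-\infty$.

In both types we reach an axis through good points.

\smallskip
\emph{Case 3: \eqref{eq:hII}.} Here $c=p_{n-1}$, and only the last site $(p_n-tc,\,q_n-sc)$ of $v'(s,t)$ varies. The equation of $Z$ says that the product of this site is constant. So rescaling this nonzero site by $T'_{>0}$ moves $(s,t)$ along an unbounded path in $Z$. If the path meets an axis, we are done. Otherwise it consists of good points, and the lines
\[
\spn{h(s,t)e_1}=\spn{e_{n-1}+te_n+sf_n-stf_{n-1}}
\]
have a limit point in $\Gamma$. The set of totally nonnegative flags is compact, so $v\in\cG^\epsilon$.
\end{proof}

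\begin{proof}[Proof of (B)]
We may assume that $2\le k\le N-1$. The hypothesis is open and the conclusion is closed, so we may also assume that $v$ is generic. By (A) and Lemma \ref{lem:lift}, some contraction $v'=c^\delta_{b,t}(v)$ lies in $S'^{\,\delta\epsilon}_{k-1}$. We have $t>0$, because the coordinates of $v$ are nonzero. In each case below we find a contraction of $\nu_av$ to which Lemma \ref{lem:lift} applies.

\smallskip
\emph{Case 1: $b=a<n$.} Since $q_aq_{a+1}>0$, we have $\delta=-$, and so $p_ap_{a+1}>0$. For $r=q_a/q_{a+1}$ we get $c^+_{a,r}(\nu_av)\sim v'\in S'^{\,-\epsilon}_{k-1}$.

\smallskip
\emph{Case 2: $b\ne a$ and $b<n$; or $b=n>a+1$ in types $B$ and $C$.} We have $c^\delta_{b,t}(\nu_av)=\nu_{a'}v'$, where $a'=a$ if $b>a$, and $a'=a-1$ if $b<a$. If $q_{a'}(v')q_{a'+1}(v')>0$, we apply (B) for $V'$.

This inequality can fail only if $\delta=-$ and $b=a\pm1$. In that case the second coordinate $q_{b+1}+tq_b$ of the merged site is nonzero by genericity, so failure means that its sign is opposite to that of $q_a$. Then $q_bq_{b+1}<0$, and $c^+_{b,r}(\nu_av)$ is defined for $r=-q_b/q_{b+1}$. Its unmerged sites agree with those of $v'$. The second coordinate of its merged site is $q_{b+1}$ if $b=a+1$, and $-q_a$ if $b=a-1$. Both have sign opposite to that of $q_a$. Hence $c^+_{b,r}(\nu_av)\sim v'\in S'^{\,-\epsilon}_{k-1}$.

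\smallskip
\emph{Case 3: $b=n\le a+1$ in types $B$ and $C$.} The two arcs with index $n$ coincide, so we may take $\delta=+$. In type $C$ we have $c^+_{n,t}(\nu_{n-1}v)=-v'$.

In type $B$, let $t$ and $\bar t$ be the roots of $p_nr^2-2zr+q_n$. Then $q_n=p_nt\bar t$ and $2z=p_n(t+\bar t)$, and
\[
v'=(-v_1,\dots,-v_{n-1};z'),\qquad 2z'=p_n(\bar t-t).
\]
If $a=n-1$ and $\bar t>0$, then $c^+_{n,\bar t}(\nu_av)=-v'$. If $a=n-1$ and $\bar t<0$, then $q_nz'>0$. So (B) for $V'$ applies to $v'$, and $c^+_{n,t}(\nu_av)=\nu_{n-1}v'\in S'_{k-1}$. If $a=n$, then $q_nz<0$ forces $\bar t<0$, and $c^+_{n,-\bar t}(\nu_nv)=-v'$.

\smallskip
\emph{Case 4: $b=n$ in type $D$.} If $a=n-1$ and $p_nq_n<0$, then $\nu_av\sim\iota v\in S_k^{-\epsilon}$. Otherwise $\iota v\in S_k^{-\epsilon}$ also satisfies the hypothesis of (B). Since $\iota$ takes the arcs with index $n$ to those with index $n-1$, Case 1 or 2 applies to $\iota v$. Thus $\iota\nu_av=\nu_a\iota v\in S_k^\epsilon$.
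\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
The case $k=1$ holds by definition. The case $k=N$ holds because $\var_G^\epsilon\le N-1$. For $n=1$ only $k=2$ in type $B$ remains, where $S_2=S_1$.

Let $n\ge2$ and $2\le k\le N-1$. Both conditions hold if $v\in S_1$, so assume that $v\notin S_1$. By Proposition \ref{prop:key}(A) and Lemma \ref{lem:lift}, we have $v\in S_k^\epsilon$ if and only if some contraction $c^\delta_{a,t}(v)$ lies in $S'^{\,\delta\epsilon}_{k-1}$. By induction on $n$, this means that $\var_G^\epsilon(v)<k$.
\end{proof}

\section{Explicit description of admissibility in types \texorpdfstring{$B$, $C$, and $D$}{B, C, and D}}\label{sec:classical}

\noindent We keep the notation of Section \ref{sec:variation}, with $n\ge2$. Every maximal parabolic subgroup of $G$ is the stabilizer of an isotropic subspace. So by Lemma \ref{lem:maximal}, Theorem \ref{thm:classical} determines all the sets $\cD_{J,J'}$.

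\subsection{Transversality for isotropic subspaces}

\begin{lemma}\label{lem:transverse}
Let $X$ and $Y$ be isotropic subspaces of dimensions $i\le j$. Their stabilizers are transverse if and only if either $X\cap Y^\perp=0$, or $G$ has type $D$, $i=j=n$, and $\dim(X\cap Y)=1$.
\end{lemma}

\begin{proof}
We may assume that $T$ preserves $X$ and $Y$. Let $A,B\subseteq\{\pm\varepsilon_1,\dots,\pm\varepsilon_n\}$ be their sets of weights, with sums $\lambda_A$ and $\lambda_B$. The stabilizers are transverse if and only if no root pairs positively with both $\lambda_A$ and $\lambda_B$. The condition $X\cap Y^\perp=0$ means that $A\subseteq-B$, and then there is no such root.

Otherwise, take $\mu\in A\setminus(-B)$ and $\mu'\in B\setminus(-A)$. Then $\mu+\mu'$ pairs positively with $\lambda_A$ and $\lambda_B$. It is a positive multiple of a root, unless $G$ has type $D$ and $\mu=\mu'$. If $\mu=\mu'$ is the only possible choice, then $A\setminus\{\mu\}=-(B\setminus\{\mu\})$. In type $D$, the roots pairing positively with both sums are then the $\mu+\mu''$ with $\pm\mu''\notin A$. These exist exactly when $i<n$.
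\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}(i) and (ii)]
The elements of $\cQ_{\ge0}$ are the subspaces $Y=F_j^\epsilon$ for totally nonnegative flags $F$, and $Y^\perp=F^\epsilon_{N-j}$. By Lemma \ref{lem:transverse}, $P$ is admissible if and only if $X\cap S^\epsilon_{N-j}=\{0\}$ in case (i), and $X^\perp\cap S_j=\{0\}$ in case (ii). Now apply Theorem \ref{thm:GK}.
\end{proof}

Theorem \ref{thm:GK} also describes some of the images. The following is an analogue of the sign description of the $m=1$ amplituhedron due to Karp and Williams \cite{KW19}.

\begin{corollary}
In types $B$ and $C$, let $i=j+1$, and suppose that $P$ is admissible (for example, totally negative). Then
\[
\rho_P(\cQ_{\ge0})=\{\spn{v}\in\mathbb P(X)\mid\var_G(v)<N-j\}.
\]
\end{corollary}

\begin{proof}
Taking $X=\spn{e_1,\dots,e_{j+1}}$ and $Y=\spn{f_1,\dots,f_j}$ shows that $\rho_P(Y)$ is the stabilizer of the line $X\cap Y^\perp$. So the image consists of the lines in $X\cap S_{N-j}$.
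\end{proof}

\subsection{The odd case}
In this subsection $G$ has type $D$, and $X,Y$ denote real maximal isotropic subspaces. For $b\in[n]$ and $s,t\ge0$, where $s=0$ if $b=1$ and $t=0$ if $b=n$, put
\[
h_b(s,t)=x_{b-1}(s)y_b(t)\dot w_b.
\]
We call $h_b(s,t)e_1=se_{b-1}+e_b+te_{b+1}$ a \newword{triangle vector}.

\begin{definition}\label{def:T}
For $n\le3$, let $\cT_n$ be the set of all totally nonnegative maximal isotropic subspaces. For $n\ge4$, let $\cT_n$ be the closure of the set of subspaces
\[
\gamma\,h_b(s,t)(\spn{e_1}\oplus Y'),\qquad\gamma\in\{1,\theta,\iota,\theta\iota\},\quad Y'\in\cT_{n-1}.
\]
\end{definition}

Thus $\cT_n$ is a compact semialgebraic set of dimension at most $2n-3$. Its elements are totally nonnegative by Lemma \ref{lem:lift}.

\begin{lemma}\label{lem:triangle}
If $h_b(s,t)(\spn{e_1}\oplus Y')$ is totally nonnegative, then so is $Y'$.
\end{lemma}

\begin{proof}
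Let $\lambda_b(r)\in T_{>0}$ multiply $e_b$ by $r$ and $f_b$ by $1/r$. It takes the given subspace to $h_b(s/r,t/r)(\spn{e_1}\oplus Y')$. Letting $r\to\infty$, we see that $\dot w_b(\spn{e_1}\oplus Y')$ is totally nonnegative. If $b>1$, apply $x_{b-1}(1)$. By \eqref{eq:switch}, the result is $h_{b-1}(0,1)(\spn{e_1}\oplus Y')$. Repeating the argument shows that $\spn{e_1}\oplus Y'$ is totally nonnegative.

By \ref{F2}, this subspace is given by a Marsh--Rietsch product for some $(v,w)$, where $w$ is a minimal coset representative. The $T$-fixed point in its $B^+$-orbit also contains $e_1$, so $w$ lies in the Weyl group of $G'$. Hence the product is a Marsh--Rietsch product in $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}(iii)]
Say that $X$ and $Y$ \emph{collide} if $\dim(X\cap Y)$ is odd and at least $3$. Let $\cX$ be the closed set of all $X$ which collide with an element of $\cT_n$. Call $Y$ \emph{detected} if every $X$ colliding with $Y$ lies in $\cX$. By Lemma \ref{lem:transverse}, we must show that every totally nonnegative $Y$ is detected. We use induction on $n$, and may assume that $n\ge4$.

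The set of detected subspaces is preserved by $\theta$ and $\iota$. It is closed, since we can move $X$ and $Y$ together by elements of $G(\RR)$ near the identity. Moreover, to show that $Y$ is detected, it suffices to consider those $X$ for which $X\cap Y$ is a generic $3$-dimensional subspace of $Y$. Indeed, choose a $3$-dimensional $E\subseteq X\cap Y$. By parity, we can perturb $X/E$ inside $E^\perp/E$ so that it is complementary to $Y/E$. Then move $X$ slightly by the stabilizer of $Y$.

\smallskip
\emph{Step 1: a totally nonnegative $Y$ containing a triangle vector is detected.} Write $Y=h(\spn{e_1}\oplus Y')$ with $h=h_b(s,t)$. By Lemma \ref{lem:triangle}, $Y'$ is totally nonnegative. Since $n\ge4$, genericity gives $he_1\notin X$. So $h^{-1}X\cap e_1^\perp$ projects isomorphically onto a maximal isotropic subspace $X'$ of $V'$, and
\[
X\cap h(\spn{e_1}\oplus Y'')\cong X'\cap Y''\qquad\text{for all }Y''\subseteq V'.
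\]
Thus $X'$ collides with $Y'$, and by induction it collides with some $Y''\in\cT_{n-1}$. Hence $X\in\cX$.

\smallskip
\emph{Step 2: the subspace
\begin{equation}\label{eq:level}
Y=y_r(t_r)\cdots y_1(t_1)(\spn{e_1}\oplus Y')
\end{equation}
is detected, for $0\le r<n$, all $t_a>0$, and $Y'$ totally nonnegative.} For $r\le2$ this follows from Step 1. Let $r\ge3$, and use induction on $r$. We index coordinates as in $V$.

By closedness we may take $Y'$ generic. Since $n-1\ge3$, it then meets the planes $\spn{f_r,e_{r+1}}$ and $\spn{f_r,f_{r+1}}$ only in zero. So $p_r,p_{r+1},q_{r+1}$ are linearly independent on $Y'$. Put
\[
g=y_{r-1}(t_{r-1})\cdots y_1(t_1),\qquad\pi=p_r-t_{r-1}p_{r-1},\qquad\pi_t=p_{r+1}-tp_r.
\]
The functionals $\pi,\pi_{t_r},q_{r+1}$ are independent on $Y$, and hence on the generic $3$-dimensional subspace $X\cap Y$. Let $E$ be the plane in $X\cap Y$ on which $q_{r+1}=0$. For $v\in E$, the coefficients of $e_r$, $e_{r+1}$, and $f_{r+1}$ in $(y_r(t)g)^{-1}v$ are $\pi(v)$, $\pi_t(v)$, and $0$. No coordinate other than $\pi_t(v)$ depends on $t$.

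On $E$, write $\pi_t=\kappa(t)\pi_{t_r}+\tau(t)\pi$. The functions $\kappa$ and $\tau$ are affine, with $\kappa(t_r)=1$ and $\tau(t_r)=0$. Whenever $t\ge0$, $\kappa>0$, and $\tau\ge0$, the element $y_r(\tau)\lambda_{r+1}(\kappa)$ lies in $G'_{\ge0}$. It takes $(y_r(t_r)g)^{-1}v$ to $(y_r(t)g)^{-1}v$ for all $v\in E$. So the totally nonnegative subspace
\[
Y_t=y_r(t)\,g\,y_r(\tau)\lambda_{r+1}(\kappa)(\spn{e_1}\oplus Y')
\]
contains $E$, and by parity it collides with $X$. Move $t$ from $t_r$ in a direction in which $\tau\ge0$. There are three possibilities.
\begin{itemize}[itemsep=2pt]
\item We reach $t=0$ with $\kappa>0$. Then $Y_0$ has the form \eqref{eq:level} with $r-1$ in place of $r$.
\item We can let $t\to\infty$. Then any limit point of the $Y_t$ contains $e_{r+1}$.
\item We have $\kappa\to0$ at some finite $t\ge0$. Since $q_{r+1}\ne0$ on $Y'$, the limit of $\lambda_{r+1}(\kappa)Y'$ contains $f_{r+1}$. So the limit of the $Y_t$ contains
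\[
y_r(t)\,g\,y_r(\tau)f_{r+1}=f_{r+1}-(t+\tau)f_r+\tau t_{r-1}f_{r-1},
\]
which $\theta$ takes to a multiple of a triangle vector.
\end{itemize}
In each case $X$ collides with a detected subspace, so $X\in\cX$.

\smallskip
\emph{Step 3: conclusion.} By closedness, it suffices to treat totally positive $Y$. The $B^-$-stable subspace of the same sign contains $f_1,\dots,f_{n-1}$. After applying $\iota$ if necessary, it also contains $e_n=\dot w_ne_1$. The maximal element $w^J$ for this flag variety is then $w_nw'$, with $w'$ in the Weyl group of $G'$, and the lengths add: $\binom n2=(n-1)+\binom{n-1}2$. By \ref{F1} and \ref{F2}, $Y$ has the form \eqref{eq:level} with $r=n-1$.
\end{proof}

\section{Open problems}\label{sec:problems}

\noindent Theorem \ref{thm:general} shows that for an exceptional group, total negativity is not necessary for admissibility unless $P$ is $G$ or a Borel subgroup. Our proof of Theorem \ref{thm:classical} relies on the defining representation, and does not extend to these groups.

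\begin{problem}
Describe $\cD_{J,J'}$ explicitly in types $E_6$, $E_7$, $E_8$, $F_4$, and $G_2$.
\end{problem}

Grassmann polytopes are images of closed cells, which suggests the following extension.

\begin{problem}
Extend Theorems \ref{thm:classical} and \ref{thm:GK} from $\cQ_{\ge0}$ to its closed cells.
\end{problem}

\section{Examples in type \texorpdfstring{$C$}{C}}\label{sec:examples}

\subsection{A line whose admissibility is not determined by signs}\label{sec:example_line}
Let $G=\Sp_6(\CC)$, and for $d>0$ let
\[
v=\big((-1,-3),\,(1,-2),\,(1,d)\big),\qquad(\sigma_1,\sigma_2,\sigma_3)=(3,\,1,\,1+d).
\]
The signs of the coordinates and of the partial sums do not depend on $d$, and $v\notin S_1$. There is no contraction with $a=1$. The remaining contractions are
\[
\big((1,3),\,(1-2/d,\,d)\big),\qquad\big((-1,-3),\,(1,\,d-2)\big),\qquad\pm\big((-1,-3),\,(1,-2)\big).
\]
None of them lies in $S_1'$. If $d<2$, then each has $p_1p_2<0$, $q_1q_2>0$, and $p_2q_2<0$, so it has no contraction. If $d\ge2$, then the second one contracts to the single site $(1,3)$, which spans a totally nonnegative line. Hence
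\[
\var_G(v)=\begin{cases}4&\text{if }d<2,\\2&\text{if }d\ge2.\end{cases}
\]
By Theorem \ref{thm:classical}(i), restriction to the stabilizer of $\spn{v}$ is well-defined on the totally nonnegative Lagrangian Grassmannian exactly when $d<2$, that is, when $\sigma_3<\sigma_1$. The same holds for isotropic planes. It is never well-defined on the totally nonnegative lines, so $\spn{v}$ is never totally negative.

\subsection{Lagrangian subspaces}
Let $G=\Sp_{2n}(\CC)$ and $i=j=n$. An admissible $X$ is complementary to both $\spn{e_1,\dots,e_n}$ and $\spn{f_1,\dots,f_n}$. So $X=\{q=Ap\}$ for an invertible symmetric matrix $A$.

No generator of $G_{\ge0}$ decreases $\sigma_n$, so $\sigma_n\ge0$ on $S_n$. Hence every negative definite $A$ is admissible. By the connectedness in Theorem \ref{thm:general}(i), no other $A$ is. In contrast, total negativity forces all entries of $A$ to be nonpositive. So here the admissible set is the cone of definite matrices, which also underlies the positivity of Guichard and Wienhard \cite{GW} for Lagrangian Grassmannians.

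\begin{thebibliography}{GKL19}

\bibitem[AT14]{AT14} N. Arkani-Hamed and J. Trnka. The amplituhedron. \emph{J. High Energy Phys.}, (10):030, 2014.

\bibitem[BBEG]{BBEG} G. Barkley, J. Boretsky, C. Eur, and J. Gao. On two notions of total positivity for generalized partial flag varieties of classical Lie types. arXiv:2410.11804.

\bibitem[BK]{BK} G. T. Barkley and S. N. Karp. Totally nonnegative maximal tori and opposed Bruhat intervals. arXiv:2604.03484.

\bibitem[BKX]{BKX} G. T. Barkley, S. N. Karp, and K. Xie. From amplituhedra to flagtopes. arXiv:2610.37017.

\bibitem[BK23]{BK23} A. M. Bloch and S. N. Karp. On two notions of total positivity for partial flag varieties. \emph{Adv. Math.}, 414:108855, 2023.

\bibitem[GKL19]{GKL19} P. Galashin, S. N. Karp, and T. Lam. The totally nonnegative part of $G/P$ is a ball. \emph{Adv. Math.}, 351:614--620, 2019.

\bibitem[GK50]{GK50} F. R. Gantmakher and M. G. Krein. \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}. Moscow--Leningrad, 1950. English edition: AMS Chelsea, 2002.

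\bibitem[GW]{GW} O. Guichard and A. Wienhard. Generalizing Lusztig's total positivity. arXiv:2208.10114.

\bibitem[Kar17]{Kar17} S. N. Karp. Sign variation, the Grassmannian, and total positivity. \emph{J. Combin. Theory Ser. A}, 145:308--339, 2017.

\bibitem[KW19]{KW19} S. N. Karp and L. K. Williams. The $m=1$ amplituhedron and cyclic hyperplane arrangements. \emph{Int. Math. Res. Not. IMRN}, (5):1401--1462, 2019.

\bibitem[Lam16]{Lam16} T. Lam. Totally nonnegative Grassmannian and Grassmann polytopes. In \emph{Current developments in mathematics 2014}, pages 51--152. Int. Press, 2016.

\bibitem[Lus94]{Lus94} G. Lusztig. Total positivity in reductive groups. In \emph{Lie theory and geometry}, Progr. Math. 123, pages 531--568. Birkh\"auser, 1994.

\bibitem[Lus98]{Lus98} G. Lusztig. Introduction to total positivity. In \emph{Positivity in Lie theory: open problems}, pages 133--145. de Gruyter, 1998.

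\bibitem[MR04]{MR04} B. R. Marsh and K. Rietsch. Parametrizations of flag varieties. \emph{Represent. Theory}, 8:212--242, 2004.

\bibitem[Rie98]{Rie98} K. Rietsch. \emph{Total positivity and real flag varieties}. Ph.D. thesis, Massachusetts Institute of Technology, 1998.

\end{thebibliography}

\end{document}
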